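\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,thmtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[nameinlink,capitalize]{cleveref}

\numberwithin{equation}{section}
\declaretheorem[name=Theorem, numberwithin=section]{theorem}
\declaretheorem[name=Lemma, sibling=theorem]{lemma}
\declaretheorem[name=Proposition, sibling=theorem]{proposition}
\declaretheorem[name=Corollary, sibling=theorem]{corollary}
\declaretheorem[style=definition, name=Definition, sibling=theorem]{definition}
\declaretheorem[style=definition, name=Remark, sibling=theorem]{remark}
\declaretheorem[style=definition, name=Example, sibling=theorem]{example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
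\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}

\title{{\bf Descent of Projectivity beyond Pure Homomorphisms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study which homomorphisms of commutative rings descend projectivity
of modules, a problem that goes back to an erroneous statement in the
1971 paper of Raynaud and Gruson. The main result is that an injective
homomorphism $R\to S$ which descends flatness also descends
projectivity if and only if every nonzero $R$-module has a nonzero
element whose annihilator is contracted from $S$. This condition holds
whenever the homomorphism descends injectivity, but it can fail,
already for the normalization of a one-dimensional local domain.
\end{abstract}

\section{Introduction}

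Ever since Grothendieck made descent one of the basic tools of
algebraic geometry, it has been important to know which properties of
a module can be verified after an extension of scalars. For flatness
along a faithfully flat homomorphism this is an exercise. For
projectivity of modules that need not be finitely generated it is a
deep theorem, which goes back to the work of Raynaud and Gruson on
Mittag-Leffler modules \cite{RG}. It enters their determination of the
finitistic dimension of a Noetherian ring, and it is the reason why
Drinfeld's vector bundles of infinite rank make sense on a scheme
\cite{Drinfeld}.

Many homomorphisms that are far from flat still descend flatness.
This is true of \emph{pure}, i.e.\ universally injective,
homomorphisms. By a theorem of Ferrand it is also true of finite
injective homomorphisms \cite{Ferrand69}, which are often not pure.
The corresponding statement for integral extensions of Noetherian
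rings was shown by Ohi \cite{Ohi} to be equivalent to the direct
summand conjecture, now a theorem of Andr\'e \cite{Andre}. Raynaud and
Gruson worked with general homomorphisms from the outset. They obtained
faithfully flat descent of projectivity as a special case of a
statement about a wider class of homomorphisms
\cite[II.3.1.4(1)]{RG}, which they deduced from a result on descent of
the Mittag-Leffler condition \cite[II.2.5.2]{RG}.

Shortly afterwards, Gruson pointed out that this last result is wrong
\cite{Gruson}, without supplying a correction for the statement about
projectivity.\footnote{Our account of this episode is taken from
  \cite{Perry} and \cite{Herbera}. Neither of the two statements is
  used in this paper.}
Later work has secured the best known special cases. Perry gave a
complete proof for faithfully flat homomorphisms \cite{Perry}, which
Shaul has recently formalized \cite{Shaul}. Angerm\"uller treated pure
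homomorphisms \cite{Angermuller}, and Herbera explained how the pure
case can be extracted from the correct parts of the original paper
\cite{Herbera}. This leaves the general problem:
\begin{quote}
\emph{Which of the homomorphisms that descend flatness also descend
projectivity? Do all of them?}
\end{quote}
We are not aware of an answer to either question in the literature.

The difficulty is that the Mittag-Leffler condition involves tensor
products with \emph{all} $R$-modules. If $R\to S$ is pure, then every
$R$-module embeds in an $S$-module, and the condition can be checked
over $S$. In general, the ring $S$ only gives direct access to those
modules that happen to admit such an embedding.

In this paper we answer both questions. The first answer is that a
small remnant of purity is both necessary and sufficient: an injective
homomorphism $R\to S$ that descends flatness descends projectivity
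exactly when every nonzero $R$-module has \emph{some nonzero
submodule} that embeds in an $S$-module. No finiteness assumption is
made on the rings or on the homomorphism. As an application we show
that every injective homomorphism that descends injectivity of modules
descends projectivity as well.

The second answer is no. We construct birational extensions of domains
$R\subseteq S$ that descend flatness, together with a countably
generated flat $R$-module that is not projective but becomes free over
$S$. We can arrange that $S$ is generated by a single element as an
$R$-algebra. Alternatively, we can arrange that $R$ is a
one-dimensional local domain and $S$ is its normalization. The material
is organized as follows:

\begin{itemize}
\item In \cref{sec:background} we fix our terminology for descent and
  state the standard results on Mittag-Leffler modules that we use.
\item In \cref{sec:criterion} we introduce homomorphisms with enough
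  contracted annihilators and prove the main result,
  \cref{thm:descent}. Necessity comes from a variant of the telescope
  construction of Bass \cite{Bass}. Sufficiency comes from a descending
  chain condition for finitely generated modules, whose proof is the
  core of the paper.
\item In \cref{sec:injectivity} we show that descent of injectivity
  implies descent of projectivity.
\item In \cref{sec:example} we construct the extensions that descend
  flatness but not projectivity.
\end{itemize}

\section{Background}\label{sec:background}

All rings are commutative with $1$. We assume familiarity with flat
modules, in particular with the equational criterion, faithfully flat
descent of flatness, and Lazard's theorem that flat modules are
directed colimits of finite free modules \cite{Lazard}.\footnote{Proofs
  of Lazard's theorem and of the theorem of Kaplansky used below can
  also be found in \cite{Perry}.}
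Given a homomorphism $R\to S$, we write $M_S=S\otimes_R M$ for the base
change of an $R$-module $M$. We write $F^*=\Hom_R(F,R)$ for the dual of
a finite free module $F$.

\subsection{Descent conditions}

\begin{definition}\label{def:descent}
  We say that a homomorphism $R\to S$
  \begin{enumerate}
  \item \emph{descends flatness} if an $R$-module $M$ is flat whenever
    $M_S$ is flat over $S$,
  \item \emph{descends projectivity} if $M$ is projective whenever
    $M_S$ is projective over $S$,
  \item \emph{descends injectivity} if an $R$-module $E$ is injective
    whenever $\Hom_R(S,E)$ is injective over $S$,
  \item is \emph{conservative} if $M=0$ whenever $M_S=0$.\footnote{This
    is called condition (O) in \cite{Picavet}.}
  \end{enumerate}
\end{definition}

\begin{lemma}\label{lem:conservative}
  An injective homomorphism that descends flatness or projectivity is
  conservative.
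\end{lemma}

\begin{proof}
  If $M_S=0$, then $M$ is flat in either case. Hence $M\to M_S$ is
  injective.
\end{proof}

\begin{definition}
  A map of $R$-modules $f:M\to N$ is \emph{$S$-null} if the induced map
  $M_S\to N_S$ is zero.
\end{definition}

\begin{remark}\label{rem:null}
  An $S$-null map followed by an $R$-linear map to an $S$-module is
  zero. If $R\to S$ is conservative, then the target of a surjective
  $S$-null map vanishes, and so does the colimit of any sequence of
  $S$-null maps. Indeed, both modules have zero base change.
\end{remark}

\subsection{Mittag-Leffler modules}

A directed inverse system of modules $(G_i)$ satisfies the
\emph{Mittag-Leffler condition} if for every $i$ there is a $j\geq i$
such that the image of $G_l\to G_i$ is the same for all $l\geq j$. We
only need the corresponding notion for modules in the flat case.

\begin{definition}\label{def:ML}
  Let $M=\colim F_i$ be a directed colimit of finite free modules. Then
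  $M$ is \emph{Mittag-Leffler} if the inverse system $(F_i^*)$ satisfies
  the Mittag-Leffler condition.
\end{definition}

This does not depend on the chosen colimit and agrees with the usual
definition.\footnote{See \cite[Prop.\ 6.11]{Perry}. The condition there
  concerns the systems $\Hom_R(F_i,N)=F_i^*\otimes_R N$ for all $N$,
  and it follows from the case $N=R$.}
We use the following results of Kaplansky and of Raynaud and Gruson.

\begin{theorem}\label{thm:standard}
  Over any ring the following hold.
  \begin{enumerate}[\upshape(1)]
  \item Every projective module is a direct sum of countably generated
    modules \cite{Kaplansky}.
  \item Every projective module is flat and Mittag-Leffler, and every
    countably generated flat Mittag-Leffler module is projective
    \cite[Thm.\ 7.4]{Perry}.
  \item A pure submodule of a flat Mittag-Leffler module $M$ is flat and
    Mittag-Leffler. Every countable subset of $M$ lies in a countably
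    generated pure submodule \cite[II.2.1 and II.2.2.1]{RG}.
  \end{enumerate}
\end{theorem}

The passage from the Mittag-Leffler condition to projectivity is the
d\'evissage of \cite[II.3.1.3]{RG}, see also \cite{Herbera}. We include
the argument to make clear that it needs no hypothesis on the
homomorphism.

\begin{lemma}\label{lem:devissage}
  Suppose that every flat $R$-module whose base change to $S$ is
  Mittag-Leffler is itself Mittag-Leffler. Then every flat $R$-module $M$
  with $M_S$ projective is projective.
\end{lemma}

\begin{proof}
  Write $M_S=\bigoplus_{i\in I}Q_i$ with each $Q_i$ countably generated.
  Call a pure submodule $X\subseteq M$ \emph{adapted} if the submodule
  $X_S\subseteq M_S$ is the sum of some of the $Q_i$. The union of a
  chain of adapted submodules is adapted. We claim that every adapted
  $X\neq M$ is properly contained in an adapted $X'$ with $X'/X$
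  projective. Granting this, $M$ is the union of a continuous
  well-ordered chain that starts at $0$ and has projective successive
  quotients. It is then the direct sum of these quotients.

  The module $M/X$ is flat and its base change is the sum of the
  remaining $Q_i$. Adapted submodules of $M/X$ have adapted preimages in
  $M$, so it suffices to prove the claim for $X=0$. By hypothesis $M$ is
  Mittag-Leffler. Choose a nonzero countably generated pure submodule
  $X_0$. Given $X_n$, the module $(X_n)_S$ lies in the sum of countably
  many $Q_i$. This sum lies in $(X_{n+1})_S$ for some countably generated
  pure submodule $X_{n+1}\supseteq X_n$. The union $X'$ of the $X_n$ is
  adapted and countably generated, and it is projective by
  \cref{thm:standard}.
\end{proof}

\section{Contracted annihilators}\label{sec:criterion}

Throughout this section we fix a homomorphism $R\to S$, which need not
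be injective. We first introduce the condition that replaces purity. We
then show separately that it is necessary and that it is sufficient.

\subsection{From purity to contracted annihilators}

An ideal $\fa\subseteq R$ is \emph{contracted} if it is the preimage of
an ideal of $S$, or equivalently if $R/\fa\to S/\fa S$ is injective. The
annihilator in $R$ of an element of an $S$-module is contracted. Hence
$\fa$ is contracted if and only if $R/\fa$ embeds in some $S$-module.

\begin{definition}\label{def:enough}
  We say that $R\to S$ has \emph{enough contracted annihilators} if
  every nonzero $R$-module contains a nonzero element whose annihilator
  is contracted. Equivalently, every nonzero $R$-module has a nonzero
  submodule that embeds in an $S$-module.
\end{definition}

\begin{example}\label{ex:pure}
  A pure homomorphism is conservative and has enough contracted
  annihilators, since $M\to M_S$ is injective for every $M$.
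\end{example}

\begin{example}\label{ex:associated}
  Suppose that every nonzero $R$-module has an associated prime, as is
  the case when $R$ is Noetherian. If $R\to S$ is conservative, then
  $\kappa(\fp)_S\neq 0$ for every prime $\fp$, so every prime is
  contracted. Thus $R\to S$ has enough contracted annihilators.
\end{example}

\subsection{Telescopes}

In his characterization of perfect rings, Bass tests projectivity on
the colimit of a sequence $R\to R\to\cdots$ \cite{Bass}. We modify this
construction by adding free summands at each stage, chosen so that the
colimit becomes free over $S$.

\begin{definition}\label{def:telescope}
  Suppose that for every $n\geq 0$ we are given an element $h_n\in R$
  and finitely many elements $g_{n,i}\in R$. The associated
  \emph{telescope} is the $R$-module $M(g,h)$ with generators $e_n$ and
  $f_{n,i}$ and relations
  \begin{align*}
    e_n=\textstyle\sum_i g_{n,i}f_{n,i}+h_ne_{n+1}\qquad(n\geq 0).
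  \end{align*}
  We put $p_n=h_0\cdots h_{n-1}$, so that $p_0=1$, and we let
  $\fc_n\subseteq R$ be the ideal generated by $p_n$ and by the elements
  $p_jg_{j,i}$ with $j<n$.
\end{definition}

\begin{lemma}\label{lem:telescope}
  The module $M(g,h)$ is flat and countably generated. If it is
  Mittag-Leffler, then $\fc_n=\fc_{n+1}$ for some $n$. If
  $h_n\in\sum_i g_{n,i}S$ for all $n$, then $M(g,h)_S$ is free.
\end{lemma}

\begin{proof}
  Let $F_n$ be free on $e_n$ and on the $f_{j,i}$ with $j<n$. The $n$-th
  relation defines a map $F_n\to F_{n+1}$, and $M(g,h)=\colim F_n$. The
  image of $e_0$ in $F_n$ is
  \begin{align*}
    \textstyle\sum_{j<n}\sum_i p_jg_{j,i}f_{j,i}+p_ne_n.
  \end{align*}
  The image of $F_n^*\to F_0^*=R$ is therefore $\fc_n$, which proves the
  first two claims.

  Now suppose that $h_n=\sum_i g_{n,i}s_{n,i}$ with $s_{n,i}\in S$. Over
  $S$ we may replace the generators $f_{n,i}$ by
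  $f'_{n,i}=f_{n,i}+s_{n,i}e_{n+1}$. The relations become
  $e_n=\sum_i g_{n,i}f'_{n,i}$, so the $f'_{n,i}$ form a basis of
  $M(g,h)_S$.
\end{proof}

\begin{proposition}\label{prop:necessary}
  Suppose that $R\to S$ is conservative but does not have enough
  contracted annihilators. Then there is a countably generated flat
  $R$-module $M$ which is not Mittag-Leffler and for which $M_S$ is free.
\end{proposition}

\begin{proof}
  Let $N$ be a nonzero module in which no nonzero element has a
  contracted annihilator, and pick $y_0\neq 0$ in $N$. Suppose that
  $y_n\neq 0$ has been chosen. As $\ann(y_n)$ is not contracted, there
  are $h_n\notin\ann(y_n)$ and finitely many $g_{n,i}\in\ann(y_n)$ with
  $h_n\in\sum_i g_{n,i}S$. We continue with $y_{n+1}=h_ny_n\neq 0$.

  The telescope $M=M(g,h)$ becomes free over $S$. Since $p_jy_0=y_j$ and
  $g_{j,i}y_j=0$, we have $\fc_ny_0=Ry_n$. If $M$ were Mittag-Leffler, we
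  would thus get $Ry_n=Ry_{n+1}$ for some $n$. Multiplication by $h_n$ on
  $Ry_n$ would then be surjective. It is also $S$-null, because
  $(Ry_n)_S=S/\ann(y_n)S$. By \cref{rem:null} this forces $y_n=0$, a
  contradiction.
\end{proof}

\subsection{Stationary chains}

For the converse we need to see what the Mittag-Leffler condition over
$S$ says about the descending chains of images in \cref{def:ML}.

\begin{definition}
  A descending chain $E_0\supseteq E_1\supseteq\cdots$ of finitely
  generated $R$-modules is \emph{$S$-stationary} if the map
  $E_{m+1}\to E_m/E_r$ is $S$-null for all $r>m\geq 0$.
\end{definition}

The image of an $S$-stationary chain in a quotient of $E_0$ is again
$S$-stationary. The next lemma shows that such a chain is eventually
constant as soon as it pauses once. This is what will allow us to apply
Zorn's lemma.

\begin{lemma}\label{lem:pause}
  Suppose that $R\to S$ is conservative and that $(E_m)$ is
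  $S$-stationary. If $E_m=E_{m+1}$ for some $m$, then $E_r=E_m$ for all
  $r>m$.
\end{lemma}

\begin{proof}
  The map $E_{m+1}\to E_m/E_r$ is surjective and $S$-null.
\end{proof}

\begin{proposition}\label{prop:chains}
  If $R\to S$ is conservative and has enough contracted annihilators,
  then every $S$-stationary chain is eventually constant.
\end{proposition}

\begin{proof}
  Suppose not. By \cref{lem:pause} there is a strictly descending
  $S$-stationary chain $(E_m)$. We derive a contradiction in four steps.

  \emph{Step 1: a minimal counterexample.} Consider the submodules
  $Z\subseteq E_0$ such that $E_m\not\subseteq E_{m+1}+Z$ for all $m$.
  The zero submodule is one of them. The condition passes to unions of
  chains, because each $E_m$ is finitely generated. Choose a maximal such
  $Z$ and replace $(E_m)$ by its image in $E_0/Z$.

  The new chain is still strictly descending. By maximality and
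  \cref{lem:pause}, its image in every proper quotient of $E_0$ is
  eventually constant. In other words, for every nonzero submodule
  $Y\subseteq E_0$ there is an index $m(Y)$ such that
  \begin{align}\label{eq:minimal}
    E_m\subseteq E_r+Y\qquad\text{for all $m\geq m(Y)$ and all $r$.}
  \end{align}
  It follows that $\bigcap_rE_r=0$. Otherwise we could take this
  intersection for $Y$ and obtain $E_m\subseteq E_{m+1}$.

  \emph{Step 2: passing to ideals.} Let $y\in E_0$ be any nonzero element
  whose annihilator $\fb$ is contracted. Such an element exists by
  hypothesis. We identify $Y=Ry$ with the subring $\bar R=R/\fb$ of
  $\bar S=S/\fb S$, and we regard the submodules $Y_m=Y\cap E_m$ as
  ideals of $\bar R$.

  For $r\geq m\geq m(Y)$, \eqref{eq:minimal} gives $E_m=E_r+Y_m$. The
  inclusion therefore induces an isomorphism $Y_m/Y_r\cong E_m/E_r$. In
  particular $Y_m\neq 0$, and for $r>m\geq m(Y)$ the map
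  $Y_{m+1}/Y_r\to Y_m/Y_r$ is $S$-null. Its composite with the map to the
  $S$-module $\bar S/Y_r\bar S$ is zero, which means that
  $Y_{m+1}\subseteq Y_r\bar S$. Writing $m_0=m(Y)+1$, we conclude that
  \begin{align}\label{eq:extended}
    Y_r\bar S=Y_{m_0}\bar S\qquad\text{for all $r\geq m_0$.}
  \end{align}

  \emph{Step 3: reduction to a domain.} As $\bar R$ is a subring of
  $\bar S$, the modules $Y_r$ and $Y_r\bar S$ have the same annihilator
  in $R$. By \eqref{eq:extended}, the ideal $\fp=\ann_R(Y_r)$ is thus
  independent of $r\geq m_0$.

  Let $z\in Y_{m_0}$ be nonzero. Applying \eqref{eq:minimal} to $Rz$
  shows that $\ann(z)E_m\subseteq\bigcap_rE_r=0$ for large $m$. So
  $\ann(z)$ kills $Y_m$ for large $m$, and $\ann(z)\subseteq\fp$. The
  reverse inclusion is clear. Hence all nonzero elements of $Y_{m_0}$
  have the same annihilator $\fp$, and it follows that $\fp$ is prime. It
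  is also contracted, since $Y_{m_0}\subseteq\bar S$. We now repeat
  Step~2 with $y$ replaced by a nonzero element of $Y_{m_0}$. Keeping the
  notation of that step, we may assume that $\bar R$ is a domain.

  \emph{Step 4: the contradiction.} Choose a nonzero element $c$ of the
  ideal $Y_{m_0}\subseteq\bar R$. By \eqref{eq:extended} we have
  $c\in Y_r\bar S$ for all $r$. The $R$-module $(\bar R/Y_r)[1/c]$ then
  has zero base change, so it vanishes. Thus $c$ is nilpotent modulo each
  $Y_r$.

  For $n\geq 1$ the submodule $c^n\bar R\subseteq Y$ is nonzero. Applying
  \eqref{eq:minimal} to it and intersecting with $Y$, we see that the
  descending chain of ideals $(Y_r+c^n\bar R)_r$ is eventually constant.
  Let $Z_n$ be its final value. Then $Z_n=Z_{n+1}+c^n\bar R$ and
  $c^{n+1}\in Z_{n+1}$, so that $cZ_n\subseteq Z_{n+1}$. We obtain a
  sequence
  \begin{align*}
    \bar R/Z_1\xrightarrow{\ c\ }\bar R/Z_2\xrightarrow{\ c\ }
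    \bar R/Z_3\xrightarrow{\ c\ }\cdots
  \end{align*}
  Its maps are $S$-null, because $c\in Z_n\bar S$ for all $n$. By
  \cref{rem:null} its colimit is zero. The class of $1$ in $\bar R/Z_1$
  therefore dies, i.e.\ $c^n\in Z_{n+1}$ for some $n$.

  Fix this $n$ and let $r$ be arbitrary. Since
  $Z_{n+1}\subseteq Y_r+c^{n+1}\bar R$, there is an $a\in\bar R$ with
  $c^n(1-ac)\in Y_r$. The element $1-ac$ is a unit modulo $Y_r$, so
  $c^n\in Y_r$. We conclude that $c^n\in\bigcap_rY_r=0$, which is
  impossible in the domain $\bar R$.
\end{proof}

\subsection{Descent theorem}

We can now put the two halves together.

\begin{theorem}\label{thm:descent}
  For a conservative homomorphism $R\to S$ the following are equivalent.
  \begin{enumerate}[\upshape(a)]
  \item $R\to S$ has enough contracted annihilators.
  \item Every flat $R$-module $M$ with $M_S$ Mittag-Leffler is
    Mittag-Leffler.
  \item Every flat $R$-module $M$ with $M_S$ projective is projective.
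  \item Every countably generated flat $R$-module $M$ with $M_S$ free is
    projective.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The implication from (b) to (c) is \cref{lem:devissage}, and (c)
  clearly implies (d). Since projective modules are Mittag-Leffler, (d)
  implies (a) by \cref{prop:necessary}.

  Assume (a), and let $M=\colim F_i$ be a directed colimit of finite free
  modules such that $M_S$ is Mittag-Leffler. The inverse system of the
  $(F_i^*)_S$ then satisfies the Mittag-Leffler condition. Suppose that
  $M$ is not Mittag-Leffler. There is then an index $i_0$ such that the
  images of the maps $F_j^*\to F_{i_0}^*$ do not stabilize. We can
  recursively choose indices $i_0\leq i_1\leq\cdots$ with two properties:
  \begin{itemize}
  \item the images $E_m$ of $F_{i_m}^*\to F_{i_0}^*$ are strictly
    descending,
  \item the image of $(F_l^*)_S\to(F_{i_m}^*)_S$ is the same for all
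    $l\geq i_{m+1}$.
  \end{itemize}
  For $r>m$, the modules $(F_{i_{m+1}}^*)_S$ and $(F_{i_r}^*)_S$ have the
  same image in $(F_{i_m}^*)_S$, and hence in $(E_m/E_r)_S$. The image of
  the latter module in $(E_m/E_r)_S$ is zero. As $F_{i_{m+1}}^*$ maps onto
  $E_{m+1}$, the map $E_{m+1}\to E_m/E_r$ is $S$-null. So $(E_m)$ is a
  strictly descending $S$-stationary chain, contradicting
  \cref{prop:chains}.
\end{proof}

\begin{corollary}\label{cor:criterion}
  An injective homomorphism that descends flatness descends projectivity
  if and only if it has enough contracted annihilators.
\end{corollary}

\begin{proof}
  The homomorphism is conservative by \cref{lem:conservative}, and every
  $M$ with $M_S$ projective is flat. Descent of projectivity is therefore
  condition (c) of \cref{thm:descent}.
\end{proof}

\begin{remark}
  By \cref{ex:pure}, \cref{thm:descent} contains the descent of
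  projectivity for flat modules along pure homomorphisms. By
  \cref{ex:associated}, the condition in \cref{cor:criterion} is
  automatic over a Noetherian base. A homomorphism that separates descent
  of flatness from descent of projectivity must thus be neither pure nor
  defined on a Noetherian ring.
\end{remark}

\section{Descent of injectivity}\label{sec:injectivity}

It is a standard observation that descent of injectivity implies descent
of flatness, by passing to character modules. There is no such duality
between injective and projective modules. Nevertheless,
\cref{def:enough} lets us connect the two descent properties. We need
the following form of Baer's construction of injective modules
\cite{Baer}, which is also an instance of the small object argument of
Eklof and Trlifaj \cite{EklofTrlifaj}.

\begin{lemma}\label{lem:baer}
  Let $R\to S$ be a homomorphism and $K$ an $R$-module. There is a
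  continuous well-ordered chain of $R$-modules
  $(E_\alpha)_{\alpha\leq\lambda}$ with $E_0=K$, such that each
  $E_{\alpha+1}/E_\alpha$ is an $S$-module and $\Hom_R(S,E_\lambda)$ is
  an injective $S$-module.
\end{lemma}

\begin{proof}
  Let $\lambda$ be an infinite regular cardinal larger than the
  cardinality of $S$. Given $E_\alpha$, consider all pairs $(\fb,f)$
  consisting of an ideal $\fb\subseteq S$ and an $R$-linear map
  $f:\fb\to E_\alpha$. Let $E_{\alpha+1}$ be the pushout of
  \begin{align*}
    E_\alpha\longleftarrow\textstyle\bigoplus_{(\fb,f)}\fb
    \longrightarrow\bigoplus_{(\fb,f)}S.
  \end{align*}
  It contains $E_\alpha$, with quotient $\bigoplus_{(\fb,f)}S/\fb$. At
  limit ordinals we take unions.

  Every $R$-linear map from an ideal $\fb\subseteq S$ to $E_\lambda$
  lands in some $E_\alpha$ with $\alpha<\lambda$, and so it extends to an
  $R$-linear map $S\to E_\lambda$. By adjunction, this is Baer's
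  criterion for the $S$-module $\Hom_R(S,E_\lambda)$.
\end{proof}

\begin{theorem}\label{thm:injectivity}
  An injective homomorphism $R\to S$ that descends injectivity descends
  both flatness and projectivity.
\end{theorem}

\begin{proof}
  Write $M^\vee=\Hom_\Z(M,\Q/\Z)$, and recall that $M$ is flat if and
  only if $M^\vee$ is injective. Since $\Hom_R(S,M^\vee)=(M_S)^\vee$, the
  homomorphism descends flatness. By \cref{cor:criterion} it remains to
  show that it has enough contracted annihilators.

  Let $N\neq 0$ and write $N=F/K$ with $F$ free. Apply \cref{lem:baer} to
  $K$, and let $P_\alpha$ be the pushout of
  $F\leftarrow K\rightarrow E_\alpha$. The $P_\alpha$ form a continuous
  chain with $P_0=F$ and
  $P_{\alpha+1}/P_\alpha\cong E_{\alpha+1}/E_\alpha$. By hypothesis
  $E_\lambda$ is an injective $R$-module, so the exact sequence
  \begin{align*}
    0\to E_\lambda\to P_\lambda\to N\to 0
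  \end{align*}
  splits. We may thus regard $N$ as a submodule of $P_\lambda$.

  Let $\beta$ be the least ordinal with $N\cap P_\beta\neq 0$. It cannot
  be a limit ordinal. If $\beta=0$, then $N\cap P_\beta$ embeds in the
  $S$-module $F_S$, because $R\to S$ is injective. If $\beta=\alpha+1$,
  then it embeds in the $S$-module $P_{\alpha+1}/P_\alpha$.
\end{proof}

\begin{example}\label{ex:finite}
  Finite injective homomorphisms descend injectivity, by a well-known
  argument (cf.\ \cite{Eisenbud} and \cite[II.1.2]{RG}). Let
  $E\subseteq\hat E$ be an injective hull. Since $S$ is a finitely
  generated $R$-module, $\Hom_R(S,E)$ is essential in $\Hom_R(S,\hat E)$.
  If the former is injective over $S$, the two are therefore equal.
  Evaluation at $1$ maps $\Hom_R(S,\hat E)$ onto $\hat E$, and so
  $E=\hat E$. By \cref{thm:injectivity}, finite injective homomorphisms
  descend projectivity.
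\end{example}

\begin{remark}\label{rem:converse}
  The converse of \cref{thm:injectivity} is false. The faithfully flat
  homomorphism $\Z_{(p)}\to\Z_p$ descends flatness and projectivity. It
  does not descend injectivity, since
  $\Hom_{\Z_{(p)}}(\Z_p,\Z_{(p)})=0$. See \cite{ChristensenKoksal} for a
  discussion of this phenomenon.
\end{remark}

\section{Flatness without projectivity}\label{sec:example}

We now show that the condition in \cref{cor:criterion} is not automatic.
The idea is to stack infinitely many conductor squares, with conductors
generated by ever smaller powers of an element $t$. A single relation in
a module only involves finitely many of these squares, which is why
flatness descends. A telescope can involve all of them.

\subsection{Construction}

Fix a field $k$. Let $V$ be the localization of the ring
$k[\,t^\gamma\mid\gamma\in\Z[1/2],\ \gamma\geq 0\,]$ at the maximal ideal
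generated by the $t^\gamma$ with $\gamma>0$, and put
\begin{align*}
  g_n=t^{2^{-n}}\qquad(n\geq 0).
\end{align*}
The ring $V$ is the union of the discrete valuation rings
$k[g_n]_{(g_n)}$. It is a valuation ring of rank one with maximal ideal
$\fn=\bigcup_ng_nV$, and $V=k\oplus\fn$. The quotient $V/t^\delta V$ has
the monomials $t^\gamma$ with $0\leq\gamma<\delta$ as a basis over $k$.

\begin{definition}\label{def:tower}
  A \emph{tower} is a chain of nonzero $k$-algebras
  $B=B_0\supseteq B_1\supseteq\cdots$ together with elements
  $u_n\in B_n$, such that $B_n$ is a free $B_{n+1}$-module with a basis
  in which $1$ and $u_n$ are two distinct elements. Given a tower, we put
  $S=V\otimes_kB$ and define the following subsets of $S$:
  \begin{align*}
    T_n&=V\otimes_kB_n, & I_n&=g_0T_0+\dots+g_nT_n, & A_n&=T_n+I_n,\\
    \fm&=\textstyle\bigcup_nI_n, & R&=k+\fm.
  \end{align*}
\end{definition}

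Every element of $S$ has a well-defined coefficient in $B$ at each
monomial $t^\gamma$, which can be read off in $S/t^\delta S$ for any
$\delta>\gamma$. Informally, an element of $R$ has its constant
coefficient in $k$, and its coefficient at $t^\gamma$ must lie in $B_n$
as soon as $\gamma<2^{-n+1}$, for $n\geq 1$.

\begin{lemma}\label{lem:structure}
  For every tower the following hold.
  \begin{enumerate}[\upshape(1)]
  \item We have a chain of subrings
    $S=A_0\supseteq A_1\supseteq\cdots\supseteq R\supseteq V$, and $I_n$
    is an ideal of $A_n$ that is contained in $R$ and in $g_nS$.
  \item We have $A_{n+1}=T_{n+1}+I_n$, and the homomorphism
    $A_{n+1}/I_n\to A_n/I_n$ is faithfully flat.
  \item The set $\fm$ is an ideal of $R$ with $R/\fm=k$, and every
    element of $\fm S$ has a power in $I_0=tS$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $i\leq j$ we have $T_j\subseteq T_i$, so $g_iT_i$ is stable under
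  multiplication by $T_j$. Hence $I_n$ is stable under multiplication by
  $T_n$ and by itself. It follows that $A_n$ is a ring with ideal $I_n$,
  and that $R$ is a ring with ideal $\fm$. The inclusions
  $R\subseteq A_{n+1}\subseteq A_n$ and the equality
  $A_{n+1}=T_{n+1}+I_n$ hold because $g_jT_j\subseteq T_n$ for $j\geq n$.
  We have $I_n\subseteq g_nS$ since $g_n$ divides $g_0,\dots,g_n$, and
  $V\subseteq R$ since $\fn\subseteq\fm$. This proves (1).

  Each $T_j$ is a direct summand of $S$ as a $V$-module, so
  $T_j\cap g_nS=g_nT_j$. For $j\geq n$ this gives $T_j\cap I_n=g_nT_j$.
  The homomorphism in (2) is therefore
  \begin{align*}
    (V/g_nV)\otimes_kB_{n+1}\to(V/g_nV)\otimes_kB_n,
  \end{align*}
  which is free of nonzero rank. Finally, (3) holds because
  $\fm S=\bigcup_ng_nS$ is a proper ideal and $g_n^{2^n}=t$.
\end{proof}

\subsection{Descent of flatness}

Each step $A_{n+1}\subseteq A_n$ is covered by the following lemma. It is
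a consequence of Ferrand's results on conductor squares
\cite{Ferrand03}, and we give a direct proof.

\begin{lemma}\label{lem:conductor}
  Let $A\subseteq A'$ be rings and let $I$ be an ideal of $A'$ contained
  in $A$. If $A/I\to A'/I$ is faithfully flat, then $A\to A'$ descends
  flatness.
\end{lemma}

\begin{proof}
  Let $M$ be an $A$-module such that $M'=M\otimes_AA'$ is flat. Then
  $M/IM$ is flat over $A/I$ by faithfully flat descent. Moreover,
  $M\otimes_A\fb\to M'$ is injective for every ideal $\fb$ of $A'$.

  Let $\fa$ be an ideal of $A$ and suppose that $\xi\in M\otimes_A\fa$
  maps to zero in $M$. Then $\xi$ maps to zero in $M\otimes_A\fa A'$. The
  inclusion $\fa/\fa I\subseteq\fa A'/\fa I$ is a map of $A/I$-modules, so
  it stays injective after tensoring with $M$. Hence $\xi$ maps to zero
  in $M\otimes_A(\fa/\fa I)$, i.e.\ it is the image of some
  $\eta\in M\otimes_A\fa I$. Now $\fa I$ is an ideal of $A'$ and $\eta$
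  maps to zero in $M'$. Thus $\eta=0$ and $\xi=0$.
\end{proof}

\begin{proposition}\label{prop:flat}
  For every tower, the inclusion $R\subseteq S$ descends flatness.
\end{proposition}

\begin{proof}
  Let $M$ be an $R$-module with $M_S$ flat. By
  \cref{lem:structure,lem:conductor} and induction, $M\otimes_RA_n$ is
  flat over $A_n$ for all $n$. Let $\fa$ be an ideal of $R$. Since
  $\fa I_n$ is an ideal of $A_n$, the map
  $M\otimes_R\fa I_n\to M\otimes_RA_n$ is injective. It factors through
  $M$, so
  \begin{align}\label{eq:injective}
    M\otimes_R\fa I_n\to M\quad\text{is injective for all $n$.}
  \end{align}

  Suppose that $\xi\in M\otimes_R\fa$ maps to zero in $M$. Lift a
  $k$-basis of $M/\fm M$ to $M$. Every element of $M$ is a $k$-linear
  combination of these lifts plus an element of $I_nM$ for some $n$. We
  can therefore write
  \begin{align*}
    \xi=\textstyle\sum_{i=1}^d x_i\otimes a_i+\xi',
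  \end{align*}
  where $a_i\in\fa$, the $x_i\in M$ are linearly independent modulo
  $\fm M$, and $\xi'$ comes from $M\otimes_R\fb$ with $\fb=\fa I_n$ for
  some $n$. By \eqref{eq:injective} it suffices to show that all $a_i$
  lie in $\fb$.

  Put $A=A_n/\fb$. The $A$-module $M_A=M\otimes_RA$ is flat, and the
  relation $\sum_ia_ix_i=0$ holds in it. By the equational criterion
  there are finitely many $y_l\in M_A$ and a matrix $C=(c_{il})$ over $A$
  with
  \begin{align*}
    x_i=\textstyle\sum_lc_{il}y_l\qquad\text{and}\qquad
    (a_1,\dots,a_d)\,C=0.
  \end{align*}
  The $x_i$ are part of a basis of the free $A/\fm A$-module
  $M_A/\fm M_A=(M/\fm M)\otimes_k(A/\fm A)$. Taking the coordinates of
  the $y_l$ at $x_1,\dots,x_d$ and lifting them to $A$, we get a matrix
  $D$ with $CD\equiv 1$ modulo $\fm A$. Then $\det(CD)$ kills each $a_i$
  in $A$, and it is the class of $1-\mu$ for some $\mu\in\fm A_n$. Hence
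  $a_i\equiv\mu^Na_i$ modulo $\fb$ for all $N$. By
  \cref{lem:structure}(3) we have $\mu^N\in I_0\subseteq I_n$ for large
  $N$. So $\mu^Na_i\in\fa I_n=\fb$, and $a_i\in\fb$ as required.
\end{proof}

\subsection{Failure of descent of projectivity}

The elements $h_n=u_ng_n$ belong to $R$, and $h_n$ is divisible by $g_n$
in $S$. We consider the telescope $M(g,h)$ with a single element $g_n$ at
each stage, so that its relations are
\begin{align*}
  e_n=g_nf_n+h_ne_{n+1}\qquad(n\geq 0).
\end{align*}

\begin{lemma}\label{lem:strict}
  For this telescope we have $p_n\notin\fc_{n+1}$ for all $n$.
\end{lemma}

\begin{proof}
  Put $w_n=u_0\cdots u_{n-1}$ and $\sigma_n=2-2^{1-n}$. Then
  $p_n=w_nt^{\sigma_n}$ and $p_jg_j=w_jt^{\sigma_{j+1}}$. The ideal
  $\fc_{n+1}$ is generated by $p_{n+1}$ and by the $p_jg_j$ with
  $j\leq n$. Let us determine the possible coefficients of its elements
  at $t^{\sigma_n}$.

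  Multiples of $p_{n+1}$ and of $p_ng_n$ are divisible by
  $t^{\sigma_{n+1}}$ in $S$ and contribute nothing. For $j<n$ and
  $r\in R$, the coefficient of $p_jg_jr$ at $t^{\sigma_n}$ is $w_j$ times
  the coefficient of $r$ at $t^\gamma$, where
  \begin{align*}
    \gamma=\sigma_n-\sigma_{j+1}<2-\sigma_{j+1}=2^{-j}.
  \end{align*}
  Since $R\subseteq T_{j+1}+I_j$ and $I_j\subseteq g_jS$, that
  coefficient of $r$ lies in $B_{j+1}$. So if $p_n$ belonged to
  $\fc_{n+1}$, we would have
  \begin{align}\label{eq:impossible}
    w_n\in\textstyle\sum_{j<n}w_jB_{j+1}.
  \end{align}

  By the definition of a tower, there are $B_{j+1}$-linear maps
  $\pi_j:B_j\to B_{j+1}$ with $\pi_j(u_j)=1$ and $\pi_j(1)=0$. For
  $b\in B_j$ we have $\pi_{j-1}\cdots\pi_0(w_jb)=b$. The composite
  $\pi_{n-1}\cdots\pi_0$ thus sends $w_n$ to $1$, and it kills
  $w_jB_{j+1}$ for all $j<n$. This rules out \eqref{eq:impossible}.
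\end{proof}

\begin{theorem}\label{thm:example}
  For every tower, the inclusion $R\subseteq S$ descends flatness but
  descends neither projectivity nor injectivity. More precisely, the
  countably generated flat $R$-module $M(g,h)$ is not Mittag-Leffler,
  while $M(g,h)_S$ is free.
\end{theorem}

\begin{proof}
  Flatness descends by \cref{prop:flat}. By \cref{lem:strict} we have
  $\fc_n\neq\fc_{n+1}$ for all $n$, so the claims about $M(g,h)$ follow
  from \cref{lem:telescope}. In particular $M(g,h)$ is not projective.
  Injectivity does not descend by \cref{thm:injectivity}.
\end{proof}

It remains to exhibit towers. By \cref{ex:finite}, $S$ cannot be both
integral and of finite type over $R$. Each of the two properties can be
achieved on its own.

\begin{example}\label{ex:monogenic}
  Let $k$ be any field, $B_n=k[u^{2^n}]$ and $u_n=u^{2^n}$. Then $S$ is
  the polynomial ring $V[u]$, and $S=R[u]$. Since $tS\subseteq R$, the
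  domains $R$ and $S$ have the same field of fractions.
\end{example}

\begin{example}\label{ex:normalization}
  Let $k=\Q$ and let $q_0,q_1,\dots$ be the prime numbers. Put
  $u_n=\sqrt{q_n}$ and $B_n=\Q(u_n,u_{n+1},\dots)$, so that
  $[B_n:B_{n+1}]=2$. The ring $S$ is the union of the discrete valuation
  rings $L[g_n]_{(g_n)}$, where $L$ runs over the number fields in $B$.
  It is therefore a valuation ring of rank one. It is integral over $V$,
  hence over $R$, and $tS\subseteq R$. So $R$ is a one-dimensional local
  domain and $S$ is its normalization.
\end{example}

\begin{remark}
  The failure of descent of injectivity here has a different cause from
  the one in \cref{rem:converse}: for every tower and every $R$-module
  $N\neq 0$ we have $\Hom_R(S,N)\neq 0$. To see this, pick $y\neq 0$ in
  $N$. If $\fm y=0$, compose $S\to S/\fn S=B$ with a nonzero $k$-linear
  map $B\to ky$.

  Otherwise, let $n$ be least with $I_ny\neq 0$ and put $I_{-1}=0$. There
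  is an $x\in g_nT_n$ with $xy\neq 0$. Choose a $T_n$-linear retraction
  $\rho:S\to T_n$. It maps $I_{n-1}S$ into $I_{n-1}$. As
  $R\subseteq T_n+I_{n-1}$ and $I_{n-1}$ is a $T_n$-module, we get
  $x\rho(rs)-rx\rho(s)\in I_{n-1}$ for all $r\in R$ and $s\in S$. So
  $s\mapsto(x\rho(s))y$ is a nonzero $R$-linear map.
\end{remark}

\section{Conclusion}

We have determined which conservative homomorphisms descend
projectivity of flat modules, and hence which of the injective
homomorphisms that descend flatness also descend projectivity. The
answer is a weakening of purity in which only one nonzero submodule of
each nonzero module has to embed in a module over the target. For
injective homomorphisms, descent of injectivity implies descent of both
flatness and projectivity, which in turn implies descent of flatness.
Neither implication can be reversed.

Descent of flatness itself has been a hypothesis in
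\cref{cor:criterion}, and we have made no attempt to characterize it. We
also do not know whether having enough contracted annihilators is
preserved by an arbitrary base change $R\to R'$. The definition provides
an $R$-submodule of a given $R'$-module that embeds in an $S$-module,
and it is not clear how to obtain an $R'$-submodule from it. Since
conservativity is preserved by base change, \cref{thm:descent} shows
that this is the same as asking whether descent of projectivity for flat
modules along a conservative homomorphism is automatically universal.

\end{document}
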